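\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pos}{\mathcal M_d(\R)^+}
\newcommand{\NN}{\textup{N}}
\newcommand{\curv}{\mathbf{\Theta}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}

\title[Matrix-valued Pr\'ekopa and Brascamp--Lieb inequalities]{An elementary proof of the matrix-valued Pr\'ekopa and Brascamp--Lieb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Raufi's Pr\'ekopa theorem for matrix-valued functions by integrating out one variable at a time over a compact interval. Each step takes one explicit primitive and one completed square, and no $L^2$ existence theory is involved. The same argument gives Cordero-Erausquin's Brascamp--Lieb inequality for matrix weights.
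\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a calculus proof of a theorem of Raufi~\cite{R} on the marginals of matrix-valued functions.

By a classical result of Pr\'ekopa~\cite{P}, log-concavity survives when some of the variables of a function are integrated out. Raufi found a version of this for functions with values in $\pos$, the set of symmetric positive definite $d\times d$ matrices. The relevant notion of log-concavity is modelled on Nakano positivity for vector bundles. Following Cordero-Erausquin~\cite{CE} we call it \NN-log-concavity. For a $C^2$ function $g:\R^n\to\pos$, it requires that at every point
\begin{equation}\label{N}
\sum_{j,k=1}^n \ip{(\partial^2_{jk}g)u_j}{u_k}\le \Big\|\sum_{j=1}^n(\partial_j g)u_j\Big\|_{g^{-1}}^2
\qquad\text{for all } u_1,\dots,u_n\in\R^d,
\end{equation}
where $\|v\|_{g^{-1}}^2=\ip{g^{-1}v}{v}$. When $d=1$ this says that $\Hess\log g\le 0$.

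\begin{theo}[Raufi]\label{prek}
Let $g:\R^{n_0+n_1}\to\pos$ be an \NN-log-concave function of class $C^2$ such that $\int_{\R^{n_1}}|g(t,y)|\,dy<+\infty$ for every $t\in\R^{n_0}$, and set
$$\alpha(t):=\int_{\R^{n_1}}g(t,y)\,dy\in\pos .$$
Then $\alpha$ is locally Lipschitz, and it satisfies~\eqref{N} in the sense of distributions and at every point where it is twice differentiable. In particular $\alpha$ is \NN-log-concave whenever it is of class $C^2$.
\end{theo}

The hypotheses are those of~\cite[Theorem 1]{CE}; no bound on the derivatives of $g$ is assumed. The conclusion is worded in this way because these hypotheses do not force $\alpha$ to be twice differentiable, even for $d=1$ (Example~\ref{ex}). The smoothness of $\alpha$ is implicit in~\cite{CE} and is an explicit assumption in~\cite[Theorem 1.6]{DZ}.

The earlier proofs known to us all rest on an $L^2$ estimate of H\"ormander type. Raufi combines a Paley--Wiener theorem with the curvature of a bundle of Bergman spaces. Cordero-Erausquin~\cite{CE} stays in the real domain and derives the theorem from a Brascamp--Lieb inequality for matrix weights. He obtains that inequality from a Bochner formula and a density lemma, which uses regularity for an elliptic system. Deng and Zhang~\cite{DZ} make the deduction very transparent: they show that an $L^2$ estimate characterizes \NN-log-concavity, and that this estimate passes to marginals by Fubini's theorem. They take the inequality of~\cite{CE} as an input, and need a Bochner formula for $1$-forms and a localization argument for the converse. Deng, Hu and Jiang~\cite{DHJ} use the complex version of this characterization. See also~\cite{HJQ} for $L^2$ estimates on flat bundles.

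We shall need none of these tools. The proof has three steps:
\begin{enumerate}
\item[i)] Add lower order terms to~\eqref{N}, to account for the variables that are kept frozen.
\item[ii)] Check that the resulting inequality can be integrated in one variable over a compact interval, and hence over a box.
\item[iii)] Let the box grow, using the convexity of the inverse of an \NN-log-concave function to pass to the limit.
\end{enumerate}

Step ii) has a known scalar model. Take $d=n_0=n_1=1$, $g=e^{-\varphi}$ and $\alpha(t)=\int_a^b g(t,y)\,dy$. For fixed $t$, let $w$ be the solution of
$$\partial_y(gw)=\frac{\alpha'}{\alpha}\,g-\partial_t g,\qquad w(a)=w(b)=0 .$$
An integration by parts gives
$$-\alpha\,(\log\alpha)''=\int_a^b\Big[\partial^2_{tt}\varphi+2w\,\partial^2_{ty}\varphi+w^2\,\partial^2_{yy}\varphi+(\partial_y w)^2\Big]\,g\,dy,$$
which is nonnegative when $\varphi$ is convex. This is the local proof of Pr\'ekopa's theorem behind the formula of Ball, Barthe and Naor~\cite{BBN} for the Fisher information of a marginal, and we borrow the choice of $w$ from them. Induction on the dimension is the way Brascamp and Lieb~\cite{BL} first proved their variance inequality. Our observation is that, once the curvature condition is written as~\eqref{N}, these two ideas apply to matrices with no commutation to worry about.

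Section~\ref{s2} fixes the notation. Steps i) and ii) make up Proposition~\ref{key} in Section~\ref{s3}, which also yields the Brascamp--Lieb inequality of~\cite{CE}. Theorem~\ref{prek} is deduced from that proposition in Section~\ref{s4}. Besides calculus and elementary integration theory, we only use the textbook convergence theorem for convex functions.

\section{\NN-log-concave matrix-valued functions}\label{s2}

We write $\ip{\cdot}{\cdot}$ for the standard scalar product of $\R^d$, $|\cdot|$ for the operator norm, and $\preceq$ for the order on symmetric matrices. For $g\in\pos$ we put $\ip{u}{v}_g=\ip{gu}{v}$ and $\|u\|_g^2=\ip{u}{u}_g$, so that $\|gu\|_{g^{-1}}=\|u\|_g$. For $n$-tuples $U=(u_j)$ and $V=(v_j)$ of vectors of $\R^d$ we put $\ip{U}{V}_g=\sum_j\ip{u_j}{v_j}_g$.

Let $g:\R^n\to\pos$ be of class $C^2$. Its curvature is the operator on $(\R^d)^n$ defined at each point by
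$$\curv^gU=\Big(\sum_{j=1}^n\theta^g_{j,k}u_j\Big)_{k\le n},\qquad \theta^g_{j,k}=\partial_k(g^{-1}\partial_jg).$$
Since $g\,\theta^g_{j,k}=\partial^2_{jk}g-(\partial_kg)g^{-1}(\partial_jg)$ and the derivatives of $g$ are symmetric matrices, $\curv^g$ is symmetric for $\ip{\cdot}{\cdot}_g$, and
\begin{equation}\label{theta}
\ip{\curv^gU}{U}_g=\sum_{j,k=1}^n \ip{(\partial^2_{jk}g)u_j}{u_k}-\Big\|\sum_{j=1}^n(\partial_j g)u_j\Big\|_{g^{-1}}^2 .
\end{equation}

\begin{defi}[\cite{R,CE}]
A $C^2$ function $g:\R^n\to\pos$ is \emph{\NN-log-concave} if $\ip{\curv^gU}{U}_g\le0$ at every point and for every $U$, that is, if~\eqref{N} holds.
\end{defi}

A locally Lipschitz function $g:\R^n\to\pos$ satisfies~\eqref{N} \emph{in the sense of distributions} if
\begin{equation}\label{weak}
\int_{\R^n}\sum_{j,k=1}^n\ip{gu_j}{u_k}\,\partial^2_{jk}\chi\le\int_{\R^n}\Big\|\sum_{j=1}^n(\partial_j g)u_j\Big\|_{g^{-1}}^2\,\chi
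\end{equation}
for all fixed $u_1,\dots,u_n\in\R^d$ and all nonnegative $\chi\in C_c^\infty(\R^n)$. For a $C^2$ function, \eqref{N} implies~\eqref{weak} by integration by parts. Conversely, \eqref{weak} implies~\eqref{N} at any point $x_0$ where $g$ is twice differentiable. Indeed, take $\chi$ of integral $1$, test against $\varepsilon^{-n}\chi((x-x_0)/\varepsilon)$, and let $\varepsilon\to0$, using Taylor's formula on the left and the continuity of the $\partial_jg$ at $x_0$ on the right.

The following example is not used in the proofs. It shows why distributions appear in Theorem~\ref{prek}.

\begin{example}\label{ex}
Let $d=n_0=n_1=1$, $\rho(y)=e^{-y^2}$ and $g=e^{-\varphi}$, where
$$\varphi(t,y)=y^2+\sqrt{t^2+\rho(y)^2}=\max_{a^2+b^2\le1,\ b\ge0}\big(at+y^2+b\rho(y)\big).$$
The function $\varphi$ is smooth, and it is convex because $\rho''\ge-2$. Also $g\le e^{-y^2}$, so Theorem~\ref{prek} applies. The marginal $\alpha$ is even, and Fatou's lemma gives
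$$\liminf_{t\to0}\frac{\alpha(0)-\alpha(t)}{t^2}\ge\int_\R\frac{e^{-y^2-\rho(y)}}{2\rho(y)}\,dy=\frac12\int_\R e^{-\rho(y)}\,dy=+\infty .$$
So $\alpha$ is not twice differentiable at $0$.
\end{example}

\begin{rem}[Hermitian matrices]
Raufi allows $g$ to be Hermitian positive definite. Viewing $\C^d$ as $\R^{2d}$, with scalar product $\operatorname{Re}\ip{\cdot}{\cdot}$, turns such a $g$ into a function with values in $\mathcal M_{2d}(\R)^+$. This identification commutes with derivatives, integrals and inverses, and it leaves both sides of~\eqref{N} unchanged. The Hermitian case is therefore contained in the real one.
\end{rem}

\section{Brascamp--Lieb variance inequality for matrix weights}\label{s3}

Let $g$ be \NN-log-concave. At each point, the polar of the nonnegative quadratic form $U\mapsto-\ip{\curv^gU}{U}_g$ is
\begin{equation}\label{polar}
Q^\circ(V)=\sup_{U\in(\R^d)^n}\big\{2\ip{V}{U}_g+\ip{\curv^gU}{U}_g\big\}\in[0,+\infty].
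\end{equation}
It equals $\ip{(-\curv^g)^{-1}V}{V}_g$ where $\curv^g$ is invertible. For $F:\R^n\to\R^d$ we write $\nabla F=(\partial_jF)_{j\le n}$.

\begin{theo}[Cordero-Erausquin~\cite{CE}]\label{HBL}
Let $g:\R^n\to\pos$ be an \NN-log-concave function of class $C^2$ with $\int|g|<+\infty$, and let $Z=\int g$. Every $C^1$ function $F:\R^n\to\R^d$ with $\int\|F\|_g^2<+\infty$ satisfies
$$\int_{\R^n}\big\|F-Z^{-1}{\textstyle\int} gF\big\|_g^2\le\int_{\R^n}Q^\circ(\nabla F).$$
\end{theo}

Both theorems come from the next statement. By a \emph{box} we mean a product of compact intervals of positive length.

\begin{prop}\label{key}
Let $g:\R^n\to\pos$ be $C^2$, let $f:\R^n\to\R^d$ be $C^1$, and let $\beta:\R^n\to[-\infty,+\infty)$ be Borel. Assume that at every point, and for all $u_1,\dots,u_n\in\R^d$,
\begin{equation}\label{H}
\beta+2\sum_{j=1}^n\ip{\partial_jf}{u_j}+\sum_{j,k=1}^n \ip{(\partial^2_{jk}g)u_j}{u_k}\le\Big\|f+\sum_{j=1}^n(\partial_j g)u_j\Big\|_{g^{-1}}^2 .
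\end{equation}
Then for every box $B\subset\R^n$,
\begin{equation}\label{C}
\int_B\beta\le\Big\|\int_Bf\Big\|^2_{(\int_Bg)^{-1}} .
\end{equation}
\end{prop}

Taking all $u_j=0$ shows that $\beta$ is bounded above on boxes. So its integrals are defined in $[-\infty,+\infty)$, and Fubini's theorem applies to it.

\begin{proof}
Let first $n=1$ and $B=[a,b]$. Define
$$m=\Big(\int_a^bg\Big)^{-1}\int_a^bf\in\R^d,\qquad w(x)=g(x)^{-1}\int_a^x(gm-f).$$
Then $w(a)=w(b)=0$ and $(gw)'=gm-f$, that is,
$$f+g'w=g(m-w').$$
Use the product rule and the symmetry of $g'$, then~\eqref{H} with $u_1=w(x)$:
\begin{align*}
\beta+\frac{d}{dx}\ip{2f+g'w}{w}
&=\beta+2\ip{f'}{w}+\ip{g''w}{w}+2\ip{f+g'w}{w'}\\
&\le\|m-w'\|_g^2+2\ip{m-w'}{w'}_g\\
&=\|m\|_g^2-\|w'\|_g^2 .
\end{align*}
The derivative on the left has integral zero over $[a,b]$. Hence $\int_a^b\beta\le\int_a^b\|m\|_g^2$, which is~\eqref{C}.

Now let $n\ge2$ and $B=B'\times[a,b]$, and let a bar denote integration in $x_n$ over $[a,b]$. Freeze $x_1,\dots,x_{n-1}$ and $u_1,\dots,u_{n-1}$, and consider the functions of $x_n$
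$$f_*=f+\sum_{j<n}(\partial_jg)u_j,\qquad
\beta_*=\beta+2\sum_{j<n}\ip{\partial_jf}{u_j}+\sum_{j,k<n}\ip{(\partial^2_{jk}g)u_j}{u_k}.$$
In this notation~\eqref{H} reads
$$\beta_*+2\ip{\partial_nf_*}{u_n}+\ip{(\partial^2_{nn}g)u_n}{u_n}\le\|f_*+(\partial_ng)u_n\|_{g^{-1}}^2\qquad\text{for all }u_n\in\R^d .$$
The case $n=1$ gives $\overline{\beta_*}\le\|\overline{f_*}\|^2_{\bar g^{-1}}$. As $[a,b]$ is compact, $\bar g$ is $C^2$, $\bar f$ is $C^1$, and the bar commutes with the derivatives $\partial_j$, $j<n$. So the last inequality is exactly~\eqref{H} for $(\bar g,\bar f,\bar\beta)$ on $\R^{n-1}$. We conclude by induction and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HBL}]
Take $f=gF$ and $\beta=\|F\|_g^2-Q^\circ(\nabla F)$. This $\beta$ is Borel, since $Q^\circ(\nabla F)$ is a supremum of continuous functions. With $p=\sum_j(\partial_jg)u_j$ we have
$$\sum_j\ip{\partial_jf}{u_j}=\ip{F}{p}+\ip{\nabla F}{U}_g,\qquad
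\|f+p\|_{g^{-1}}^2=\|F\|_g^2+2\ip{F}{p}+\|p\|_{g^{-1}}^2 .$$
By~\eqref{theta}, condition~\eqref{H} becomes $2\ip{\nabla F}{U}_g+\ip{\curv^gU}{U}_g\le Q^\circ(\nabla F)$, which holds by~\eqref{polar}. Thus, for every box $B$,
$$\int_B\|F\|_g^2-\Big\|\int_BgF\Big\|^2_{(\int_Bg)^{-1}}\le\int_BQ^\circ(\nabla F)\le\int_{\R^n}Q^\circ(\nabla F).$$
The function $gF$ is integrable, because its length is at most $|g|^{1/2}\|F\|_g$. As $B$ increases to $\R^n$, the left side therefore tends to
$$\int\|F\|_g^2-\big\|{\textstyle\int} gF\big\|_{Z^{-1}}^2=\int\big\|F-Z^{-1}{\textstyle\int} gF\big\|_g^2 .\qedhere$$
\end{proof}

\section{Proof of the matrix-valued Pr\'ekopa inequality}\label{s4}

We start with marginals over a box, for which there is no question of regularity.

\begin{fact}\label{box}
Let $g:\R^{n_0+n_1}\to\pos$ be $C^2$ and \NN-log-concave, and let $B\subset\R^{n_1}$ be a box. Then $\alpha_B(t):=\int_Bg(t,y)\,dy$ is $C^2$ and \NN-log-concave on $\R^{n_0}$.
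\end{fact}

\begin{proof}
Since $B$ is compact, $\alpha_B$ is $C^2$ and can be differentiated under the integral sign. Fix $t\in\R^{n_0}$ and $v_1,\dots,v_{n_0}\in\R^d$, and consider the functions of $y$
$$f=\sum_{j=1}^{n_0}(\partial_{t_j}g)v_j,\qquad\beta=\sum_{j,k=1}^{n_0}\ip{(\partial^2_{t_jt_k}g)v_j}{v_k}.$$
Inequality~\eqref{N} for $g$ and the vectors $v_1,\dots,v_{n_0},u_1,\dots,u_{n_1}$ is the hypothesis~\eqref{H} for $(g(t,\cdot),f,\beta)$. The conclusion~\eqref{C} is inequality~\eqref{N} for $\alpha_B$ and the vectors $v_1,\dots,v_{n_0}$.
\end{proof}

It remains to let the box grow. In the complex setting, increasing limits of Nakano semipositive metrics are treated by $L^2$ estimates (see~\cite{I}). Here convexity is enough. We use the following standard result~\cite[Theorems 10.6, 10.8, 24.5 and 25.5]{Ro}.
\begin{quote}
\emph{If differentiable convex functions $\phi_\nu:\R^n\to\R$ converge pointwise to a finite function $\phi$, then the convergence is locally uniform, $\phi$ is locally Lipschitz, the gradients $\nabla\phi_\nu$ are locally bounded uniformly in $\nu$, and $\nabla\phi_\nu\to\nabla\phi$ almost everywhere.}
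\end{quote}
The first step of the next proof is a weak form of Raufi's observation~\cite[\S2]{R} that inversion turns log-concavity into log-convexity, in the sense of Griffiths.

\begin{fact}\label{limit}
Let $g_\nu:\R^n\to\pos$ be a sequence of \NN-log-concave $C^2$ functions converging pointwise to $g:\R^n\to\pos$. Then $g$ is locally Lipschitz and satisfies~\eqref{weak}.
\end{fact}

\begin{proof}
Put $h_\nu=g_\nu^{-1}$, and let primes denote derivatives in a direction $e=(e_1,\dots,e_n)\in\R^n$. Inequality~\eqref{N} with $u_j=e_ju$ gives $g_\nu''\preceq g_\nu'h_\nu g_\nu'$, whence
$$h_\nu''=h_\nu\big(2g_\nu'h_\nu g_\nu'-g_\nu''\big)h_\nu\succeq0 .$$
So for each $\xi\in\R^d$ the functions $\ip{h_\nu\xi}{\xi}$ are convex, and they converge pointwise to $\ip{g^{-1}\xi}{\xi}$. By polarization, the conclusions of the result quoted above hold for the entries of $h_\nu$ and $g^{-1}$. They pass to $g_\nu$ and $g$, because inversion is smooth on the open set $\pos$ and $\partial_jg_\nu=-g_\nu(\partial_jh_\nu)g_\nu$. In other words, $g$ is locally Lipschitz, $g_\nu\to g$ and $g_\nu^{-1}\to g^{-1}$ locally uniformly, and $\partial_jg_\nu\to\partial_jg$ almost everywhere with locally uniform bounds. Each $g_\nu$ satisfies~\eqref{weak}, and by dominated convergence so does $g$.
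\end{proof}

\begin{proof}[Proof of Theorem~\ref{prek}]
By Fact~\ref{box}, the functions $\alpha_{[-\nu,\nu]^{n_1}}$, $\nu\ge1$, are $C^2$ and \NN-log-concave. They converge pointwise to $\alpha$, since $|g(t,\cdot)|$ is integrable. By Fact~\ref{limit}, $\alpha$ is locally Lipschitz and satisfies~\eqref{weak}. As we saw in Section~\ref{s2}, this gives~\eqref{N} at every point where $\alpha$ is twice differentiable.
\end{proof}

\end{document}
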